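# A martingale proof of Lacey's bilinear maximal theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the bilinear maximal function maps $L^p\times L^q$ into $L^r$ for $2/3<r\le 1$ and every slope $\alpha\ne0,1$. The proof uses no wave packets, tiles or singular integrals, and it does not use Bourgain's multi-frequency inequality or multilinear interpolation. The only results quoted are Plancherel's theorem and the maximal inequalities of Doob and Hardy–Littlewood.

## 1. Introduction

For real $\alpha\neq0,1$ let
$$M(f,g)(x)=\sup_{t>0}\frac1{2t}\int_{-t}^t|f(x-\alpha y)g(x-y)|\,dy .$$

**Theorem 1** (Lacey [La, Theorem 1.1]). *Let $1<p,q<\infty$ and $1/r=1/p+1/q$, with $2/3<r\le1$. Then*
$$\|M(f,g)\|_r\le C_{\alpha,p,q}\|f\|_p\|g\|_q .$$

**Previous proofs.** Lacey dominates $M$ by maximal truncations of bilinear singular integrals, expands these in wave packets, and applies the phase-plane analysis of Lacey and Thiele [LT1, LT2]. His additional ingredient is a maximal Bessel inequality. Its proof combines Bourgain's multi-frequency inequality [B1], the Rademacher–Menshov theorem and several combinatorial reductions.

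The simplest complete account I know is that of Demeter, Tao and Thiele [DTT]. It follows Lacey's route with technical simplifications. It imports multilinear interpolation, a Bessel inequality for forests, Bourgain's inequality and an interval selection lemma of Lacey.

The stronger oscillation and variation estimates of [De, DOP] extend the same machinery, and the recent refinements [BD, ZF] use [DOP] as an input. The maximal triangular Hilbert transform bound of [OA] has output exponent $3/2$, where the bound for $M$ is elementary.

**What is new.** The theorem is Lacey's, and the contribution here is the proof. We work directly with the positive averages, so we neither need nor reprove Lacey's theorem on maximal truncations [La, Theorem 1.5]. Three elementary lemmas replace the phase-plane analysis.

* Lemma 4 runs the Rademacher–Menshov argument along stopping times. It replaces both Bourgain's inequality and the maximal Bessel inequality.
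* Lemma 5 approximates a function on each interval by a trigonometric polynomial, using penalized least squares. The minimal cost is a supermartingale. Polarizing it shows that the local Fourier coefficients of the error behave like small martingales.
* Lemma 6 assigns to each of $N$ frequencies a scale below which it is discarded. The surviving frequencies are almost orthogonal, and discarding costs only $\log N$.

**Borrowed ideas.** Splitting $f$ by the size of its local Fourier coefficients, and comparing the averages with products of martingales, come from Bourgain's double recurrence theorem [B2]; see also Krause [Kr]. Lemma 5 combines an energy increment as in [FK], projection onto exponentials as in [NOT], and Tikhonov's penalty. The halving in Lemma 6 is akin to Fefferman's logarithmic decomposition into forests [Fe]. Lemma 3 is a standard martingale argument. Section 3 is a standard sparse argument (compare [Le]) on a randomly translated grid.

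## 2. The local estimate

Implicit constants depend only on $\alpha$ and, in Section 3, on the exponents. Write $e_\xi(x)=e^{2\pi i\xi x}$. For an interval $J$, let $\langle h\rangle_J$ be the mean of $h$ on $J$, and put
$$\langle h,k\rangle_J=\langle h\bar k\rangle_J,\qquad \|h\|_J^2=\langle h,h\rangle_J,\qquad U_J(h)=\sup_{\xi\in\mathbb R}|\langle h,e_\xi\rangle_J| .$$
A *trigonometric polynomial* is a finite sum $P=\sum c_\xi e_\xi$ with real frequencies. We write $\|P\|_W=\sum|c_\xi|$.

Fix an integer $\kappa\ge|\alpha|+1/|\alpha|$, let $b=8\kappa$, and use the grid of half-open $b$-adic intervals. The parent of $J$ is denoted $\hat J$. Call $J$ *interior* if it is not among the first $\kappa$ or the last $\kappa$ children of $\hat J$.

A *tree* $\mathcal T$ with root $Q$ is a finite set of grid subintervals of $Q$ that contains $Q$ and, with each $J\ne Q$, contains $\hat J$ and all children of $\hat J$. Its minimal members are its *leaves*. Let $\mathcal T^\circ$ be the set of interior members other than the root.

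Fix $\lambda\in\{\alpha,1/\alpha\}$. For interior $J$ define
$$T_J(\varphi,h)(x)=\frac{1_J(x)}{|J|}\int_J\varphi(u)\,h\big(x+\lambda(u-x)\big)\,du .$$
Only the values of $h$ on $\hat J$ enter. We have
$$T_J(\varphi,e_\xi)=\langle\varphi,e_{-\lambda\xi}\rangle_J\;e_{(1-\lambda)\xi}\quad\text{on }J,\tag{1}$$
$$\|T_J(\varphi,h)\|_J\lesssim U_J(\varphi)\,\|h\|_{\hat J},\tag{2}$$
$$|T_J(\varphi,h)|\lesssim\|\varphi\|_\infty\langle|h|\rangle_{\hat J},\tag{3}$$
$$|T_J(\varphi,h)|\lesssim\|\varphi\|_W\,\big(U_{\hat J}(h)\,\|h\|_{\hat J}\big)^{1/2}.\tag{4}$$

Here (1) and (3) are immediate. Since $\lambda\ne1$, (2) follows from (1) and Plancherel's theorem applied to $h1_{\hat J}$.

For (4) we may take $\varphi=e_\xi$. Then $|T_J(\varphi,h)(x)|\lesssim|\langle h,e_{-\xi/\lambda}1_{J'}\rangle_{\hat J}|$ for some interval $J'\subset\hat J$. Expand both functions in Fourier series on $\hat J$. A modulated indicator of an interval has $k$-th coefficient $O((1+|k-k_0|)^{-1})$ for some real $k_0$, so its coefficients have $\ell^{4/3}$ norm $O(1)$. The coefficients of $h$ have $\ell^4$ norm at most $(U_{\hat J}(h)\|h\|_{\hat J})^{1/2}$. Hölder's inequality gives (4).

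**Theorem 2.** *Let $\mathcal T$ be a tree with root $[0,1)$, and let $0<a\le1$. Suppose $|f|,|g|\le1$ on $[0,1)$ and $U_J(f)\le a$ for all $J\in\mathcal T$. Then*
$$\Big\|\max_{J\in\mathcal T^\circ}|T_J(f,g)|\Big\|_2\lesssim a\log^3(2/a)\,\|g\|_2+a^2 .$$

We first deduce Theorem 1 from it.

## 3. Theorem 2 implies Theorem 1

Assume $f,g\ge0$. Since $1/p+1/q<3/2$, we can choose exponents with
$$\frac1p<\frac1{p_0}<\theta_1<1,\qquad \frac1q<\frac1{q_0}<\theta_2<1,\qquad\theta_1+\theta_2<\frac32 .$$
For interior $J$ put
$$M_J(f,g)(x)=\frac{1_J(x)}{|J|}\int(f1_J)(x-\alpha y)\,(g1_J)(x-y)\,dy,$$
and let $M_{\mathcal T}=\max_{J\in\mathcal T^\circ}M_J$. Substituting $u=x-\alpha y$ gives $M_J(f,g)\lesssim T_J(f,g)$ with $\lambda=1/\alpha$. Substituting $u=x-y$ gives $M_J(f,g)\le T_J(g,f)$ with $\lambda=\alpha$.

**One tree.** Let $\mathcal T$ have root $[0,1)$. Suppose that sets $F,G$ have densities at most $a_1,a_2\in(0,1]$, respectively, in every member of $\mathcal T$. If $a_1\le a_2$, then Theorem 2 gives, for small $\varepsilon>0$,
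$$\|M_{\mathcal T}(1_F,1_G)\|_2\lesssim a_1^{1-\varepsilon}a_2^{1/2}\le a_1^{\theta_1}a_2^{3/2-\theta_1-\varepsilon}\le a_1^{\theta_1}a_2^{\theta_2}.$$
If $a_2\le a_1$, the other substitution gives the same final bound.

Next suppose $\langle f^{p_0}\rangle_J\le1$ and $\langle g^{q_0}\rangle_J\le1$ for all $J\in\mathcal T$. On $[0,1)$ we have $f\le2\sum_{k\ge0}2^k1_{F_k}$, where $F_0=[0,1)$ and $F_k=\{f>2^k\}$ for $k\ge1$. The set $F_k$ has density at most $2^{-kp_0}$ in every $J\in\mathcal T$. Treating $g$ likewise, we obtain
$$\|M_{\mathcal T}(f,g)\|_2\lesssim\sum_{k,l\ge0}2^{k(1-p_0\theta_1)}2^{l(1-q_0\theta_2)}\lesssim1.\tag{5}$$

**One grid.** Fix $K\in\mathbb N$ and translate the grid by $\omega$. Let $M^\omega$ be the maximum of $M_J(f,g)$ over interior $J$ with $b^{-K}\le|J|\le b^K$.

For a grid interval $Q$ with $|Q|>b^{-K}$, build a tree $\mathcal T_Q$ by repeated subdivision, stopping at $J$ when
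$$|J|=b^{-K},\quad\text{or}\quad\langle f^{p_0}\rangle_J>4\langle f^{p_0}\rangle_Q,\quad\text{or}\quad\langle g^{q_0}\rangle_J>4\langle g^{q_0}\rangle_Q .$$
On every member of $\mathcal T_Q$, these two means are at most $4b$ times the means on $Q$. The leaves longer than $b^{-K}$ cover at most half of $Q$. Let $Q'$ be the rest of $Q$.

Let $\mathcal S$ consist of the grid intervals of length $b^{K+1}$ and, recursively, the leaves longer than $b^{-K}$ of the trees $\mathcal T_Q$, $Q\in\mathcal S$. The sets $Q'$ are pairwise disjoint. Each $J$ in the definition of $M^\omega$ belongs to $\mathcal T_Q^\circ$ for the smallest $Q\in\mathcal S$ strictly containing it. Rescaling (5) and using $r\le2$, we get
$$\begin{aligned}\int(M^\omega)^r&\lesssim\sum_{Q\in\mathcal S}|Q'|\,\langle f^{p_0}\rangle_Q^{r/p_0}\langle g^{q_0}\rangle_Q^{r/q_0}\\&\le\int(M_{\rm HL}f^{p_0})^{r/p_0}(M_{\rm HL}g^{q_0})^{r/q_0}\lesssim\|f\|_p^r\|g\|_q^r .\end{aligned}\tag{6}$$
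Here $M_{\rm HL}$ is the uncentred Hardy–Littlewood maximal operator. The last step uses Hölder's inequality together with $p_0<p$ and $q_0<q$.

**Averaging over grids.** Choose $\omega$ uniformly in $[0,b^{K+1})$. Given $x$ and $t$, let $\ell$ be the least integer power of $b$ with $\ell\ge8\kappa t$, and suppose $b^{-K}\le\ell\le b^K$.

The grid interval of length $\ell$ containing $x$ fails to be interior with probability $1/4$. It fails to contain $[x-\kappa t,x+\kappa t]$ with probability at most $1/4$. Hence
$$\Big(\frac1{2t}\int_{-t}^tf(x-\alpha y)g(x-y)\,dy\Big)^r\lesssim\mathbb E_\omega\big[M^\omega(x)^r\big].$$
Take the supremum over these $t$, integrate in $x$, apply (6), and let $K\to\infty$. This proves Theorem 1. ∎

## 4. Two martingale lemmas

From now on $\mathcal T$ has root $[0,1)$, the norm $\|\cdot\|_2$ is taken on $[0,1)$, and $N\ge2$ is an integer.

A *cut* is a partition of $[0,1)$ into members of $\mathcal T$; in other words, it is a stopping time. Write $\sigma\le\tau$ if $\tau$ refines $\sigma$, and let $\mathbb E_\tau$ denote averaging over the members of $\tau$. A *chain* is a sequence of cuts $\tau_1\le\dots\le\tau_n$.

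A *process* $X$ assigns to each $J\in\mathcal T$ a function $X_J\in L^2(J;\mathbb C^d)$. Put $X_\tau=\sum_{J\in\tau}X_J1_J$. Along a chain, put $\Delta_iX=X_{\tau_i}-X_{\tau_{i-1}}$, with the convention $X_{\tau_0}=0$. A process $s$ is *scalar* if each $s_J$ is a complex constant. Define the norms
$$\mathcal V(X)=\sup_{\rm chains}\Big(\sum_{i\ge1}\|\Delta_iX\|_2^2\Big)^{1/2},\qquad [s]=\max_J|s_J|+\sup_{\rm chains}\Big\|\mathbb E_{\tau_1}\sum_{i\ge2}|\Delta_is|^2\Big\|_\infty^{1/2}.$$

For scalar $s$ and $\sigma\le\tau$, expanding the square gives
$$\mathbb E_\sigma|s_\tau-s_\sigma|^2\le\mathbb E_\sigma|s_\tau|^2-|s_\sigma|^2+2|s_\sigma|\,|s_\sigma-\mathbb E_\sigma s_\tau|.\tag{7}$$
For a martingale $s_J=\langle h\rangle_J$ the last term vanishes and the rest telescopes, so $[s]\le2\max_J|s_J|$.

**Lemma 3.** *Let $s$ be scalar, $G\in L^2$ and $\ell>0$. The process $X_J=1_{|J|\ge\ell}\,s_J\langle G\rangle_J$ satisfies $\mathcal V(X)\lesssim[s]\,\|G\|_2$.*

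*Proof.* At each point, the factor $1_{|J|\ge\ell}$ replaces at most one increment of $s$ by a number of modulus at most $\max|s_J|$, and replaces the later increments by zero. It therefore at most doubles $[s]$, and we may absorb it into $s$.

Let $\gamma_J=\langle G\rangle_J$. Then $\Delta_iX=s_{\tau_i}\Delta_i\gamma+\gamma_{\tau_{i-1}}\Delta_is$. The first terms contribute at most $[s]^2\|G\|_2^2$ to the sum of squares, by orthogonality of martingale differences.

For the second terms, let $m_j=\max_{k\le j}|\gamma_{\tau_k}|^2$, with $m_0=0$. Doob's inequality gives
$$\int\sum_im_{i-1}|\Delta_is|^2=\sum_{j\ge1}\int(m_j-m_{j-1})\,\mathbb E_{\tau_j}\sum_{i>j}|\Delta_is|^2\le[s]^2\int m_n\le4[s]^2\|G\|_2^2.\qquad∎$$

**Lemma 4.** *Suppose $\mathcal V(X)\le B$ with $B>0$, and let $n=N^{12}+1$. There are a set $E$ with $|E|\le N^{-4}$, a chain $\tau_1\le\dots\le\tau_n$, and differences $D_i=X_{\tau_i}-X_{\tau_{i^-}}$ with $0\le i^-<i$, such that:*

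(a) *$\sum_i\|D_i\|_2^2\lesssim B^2\log N$.*

(b) *For each $J\in\mathcal T$ with $J\not\subset E$, there is a set $S(J)$ of $O(\log N)$ indices with*
$$\Big\|X_J-\sum_{i\in S(J)}D_i\Big\|_J\le N^{-4}B .$$
*Moreover, for each $i\in S(J)$, the interval $J$ lies in a member of $\tau_i$.*

*Proof.* Let $\tau_1=\{[0,1)\}$. To form $\tau_{i+1}$, replace each $I\in\tau_i$ by the maximal $J\subset I$ in $\mathcal T$ that are leaves or satisfy $\|X_J-X_I\|_J>N^{-4}B$. Let $E$ be the union of the non-leaf members of $\tau_n$.

For $2\le i\le n$, the non-leaf members of $\tau_i$ cover $E$, so $\|\Delta_iX\|_2^2\ge N^{-8}B^2|E|$. Summing over $i$ gives $|E|\le N^{-4}$.

Let $i^-=i-2^v$, where $2^v$ is the largest power of $2$ dividing $i$. The $D_i$ with a given $v$ are distinct increments along the chain $(\tau_{k2^v})_{k\ge1}$. There are $O(\log N)$ values of $v$, which proves (a).

Given $J\not\subset E$, take the largest $i$ such that $J$ lies in some $I\in\tau_i$. If $i=n$, then $I$ is a leaf and $J=I$. If $i<n$, then $\|X_J-X_I\|_J\le N^{-4}B$ by the maximality of $i$. Finally, $X_{\tau_i}=D_i+D_{i^-}+D_{(i^-)^-}+\cdots$, with one term for each nonzero binary digit of $i$. This proves (b). ∎

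## 5. Approximation by trigonometric polynomials

Call a family $(\varphi_J)_{J\in\mathcal T}$ of bounded functions *$A$-regular* if, for every $\xi\in\mathbb R$, the scalar process $s_J=\langle\varphi_J,e_\xi\rangle_J$ has $[s]\le A$. This implies $U_J(\varphi_J)\le A$.

**Lemma 5.** *Let $|f|\le1$ and $0<\delta\le1$. There are trigonometric polynomials $f_J$, $J\in\mathcal T$, and a set $E$ with $|E|\le2\delta^2$, such that:*

(a) *$\|f-f_J\|_J\le1$ and $U_J(f-f_J)\le\delta$;*

(b) *$\|f_J\|_W\le\delta^{-2}$ unless $J\subset E$;*

(c) *$\mathcal V((f_J))\le\|f\|_2$;*

(d) *the family $(f-f_J)$ is $4\sqrt\delta$-regular.*

*Proof.* Suppose a list of frequencies $\xi_1,\dots,\xi_n$, with repetitions allowed, is attached to $J$. For $c\in\mathbb C^n$ let $P_c=\sum c_ke_{\xi_k}$, and define
$$\Phi_J(h)=\min_c\big(\|h-P_c\|_J^2+|c|^2\big)\le\|h\|_J^2 .$$
This is the squared distance in $L^2(J,dx/|J|)\oplus\mathbb C^n$ from $(h,0)$ to the subspace of pairs $(P_c,c)$. Let $c(J)$ be the minimizer for $h=f$, and put $f_J=P_{c(J)}$. Pythagoras' theorem and polarization give, for all $c$ and $h$,
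$$\Phi_J(f)+\|f_J-P_c\|_J^2\le\|f-P_c\|_J^2+|c|^2,\tag{8}$$
$$\langle f-f_J,h\rangle_J=\frac14\sum_{\zeta^4=1}\zeta\,\Phi_J(f+\zeta h).\tag{9}$$

We choose the lists from the root downwards. Start with the parent's list, or with the empty list at the root. While some $z=\langle f-f_J,e_\xi\rangle_J$ has $|z|>\delta$, append $\xi$ and recompute $f_J$. Giving the new term the coefficient $z/2$ shows that $\Phi_J(f)$ drops by at least $|z|^2/2>\delta^2/2$. So the procedure stops, with a list of some length $n_J$, and (a) holds.

A minimizer on $I$, padded with zeros, is a competitor on every $J\subset I$. Its costs on the members of a partition of $I$ average to its cost on $I$. Hence, for every $h$,
$$\mathbb E_\sigma\Phi_\tau(h)\le\Phi_\sigma(h)\qquad(\sigma\le\tau).\tag{10}$$

For $h=f$ we can also count the drops. The quantity $\Phi_J(f)+\frac12\delta^2n_J$ is at most $1$ at the root, and its mean over the children of an interval is at most its value on that interval. Thus $\sum_{\rm leaves}|J|\,n_J\le2\delta^{-2}$.

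Let $E$ be the union of the leaves with $n_J>\delta^{-4}$, so that $|E|\le2\delta^2$. The lists grow downwards, so $J\not\subset E$ implies $n_J\le\delta^{-4}$. Since $|c(J)|\le1$, Cauchy–Schwarz gives (b).

Apply (8) first with $c=0$, and then with the minimizers from the previous cut:
$$\|f_{\tau_1}\|_2^2\le\|f\|_2^2-\int\Phi_{\tau_1}(f),\qquad\|f_{\tau_i}-f_{\tau_{i-1}}\|_2^2\le\int\Phi_{\tau_{i-1}}(f)-\int\Phi_{\tau_i}(f).$$
Summing gives (c).

For (d), fix $\xi$ and put
$$s_J=\langle f-f_J,e_\xi\rangle_J,\qquad Z_J=\frac14\sum_{\zeta^4=1}\Phi_J(f+\zeta e_\xi).$$
Then $|s_J|\le\delta$ and $0\le Z_J\le2$. By (9) and (10),
$$|s_\sigma-\mathbb E_\sigma s_\tau|\le Z_\sigma-\mathbb E_\sigma Z_\tau\qquad(\sigma\le\tau).$$
So (7) telescopes along any chain to $\mathbb E_{\tau_1}\sum_{i\ge2}|\Delta_is|^2\le\delta^2+4\delta$. Hence $[s]\le\delta+\sqrt{5\delta}\le4\sqrt\delta$. ∎

## 6. The maximal estimate for a polynomial with $N$ terms

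**Lemma 6.** *Let $\Lambda$ be a set of at most $N$ integers. There are a subset $R\subset\Lambda$ and grid lengths $\ell_\nu\le1$, $\nu\in R$, with the following properties.*

(a) *If $\theta\in\{1,1-\lambda\}$ and each $m_\nu$ is constant on the grid intervals of length $\ell_\nu$, then*
$$\Big\|\sum_{\nu\in R}m_\nu e_{\theta\nu}\Big\|_2^2\lesssim\log N\sum_{\nu\in R}\|m_\nu\|_2^2 .$$

(b) *Let $\Pi_Jh=\sum_{\nu\in R,\ \ell_\nu\le|J|}\langle h,e_\nu\rangle_J\,e_\nu$. If $P$ has all its frequencies in $\Lambda$, then*
$$\sum_{J\in\mathcal T^\circ}|J|\,\|P-\Pi_JP\|_{\hat J}^2\lesssim\log^2N\,\|P\|_2^2 .$$

*Proof.* Put $L=N^2$, and let $t$ range over the lengths of members of $\mathcal T$. We repeatedly use the bound $|\langle e_\xi\rangle_J|\le1/(|\xi||J|)$.

Let $\Lambda_0=\Lambda$, and let $\Lambda_{j+1}$ consist of the second, fourth, sixth, … elements of $\Lambda_j$ in increasing order. Say that $\nu\in\Lambda_j\setminus\Lambda_{j+1}$ has *level* $j$, and put $d_\nu=\operatorname{dist}(\nu,\Lambda_{j+1})\in(0,\infty]$. There are $O(\log N)$ levels. If $\nu$ has level $j$ and $\nu'\ne\nu$ has level at least $j$, then a point of $\Lambda_{j+1}$ lies between them or equals $\nu'$. Therefore
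$$|\nu-\nu'|\ge d_\nu\qquad\text{if }\nu'\neq\nu\text{ and }\operatorname{level}(\nu')\ge\operatorname{level}(\nu).\tag{11}$$
Define
$$R_t=\{\nu\in\Lambda:td_\nu\ge L\},\qquad R=R_1,\qquad\ell_\nu=\min\{t:\nu\in R_t\}.$$
Thus $\Pi_J$ is a sum over $R_{|J|}$.

(a) Let $\nu\ne\nu'$ in $R$ have the same level, and put $\ell=\min(\ell_\nu,\ell_{\nu'})$. By (11), $\ell\,|\nu-\nu'|\ge L$. Integrating separately over the grid intervals of length $\ell$ gives
$$\Big|\int m_\nu\overline{m_{\nu'}}\,e_{\theta(\nu-\nu')}\Big|\lesssim L^{-1}\|m_\nu\|_2\|m_{\nu'}\|_2 .$$
Since $L\ge N$, (a) holds on each level without the logarithm. Now apply Cauchy–Schwarz over the levels.

(b) Call $\xi\in\Lambda$ *good at $t$* if $t\operatorname{dist}(\xi,R_t)\le1/L$, and *bad at $t$* otherwise. Split $P=P_t^{\rm good}+P_t^{\rm bad}$ accordingly.

*The bad part.* Suppose $\xi$ is bad at $t$. Take the largest $j$ with $t\operatorname{dist}(\xi,\Lambda_j)\le1/L$, and a point $\nu\in\Lambda_j$ nearest to $\xi$. Then $\nu$ has level $j$ and $\nu\notin R_t$, so
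$$1/L<t\operatorname{dist}(\xi,\Lambda_{j+1})<2L .$$
For each $j$ this allows $O(\log N)$ values of $t$. So each $\xi$ is bad at $O(\log^2N)$ lengths, and Parseval's identity gives
$$\sum_t\|P_t^{\rm bad}\|_2^2\lesssim\log^2N\,\|P\|_2^2 .$$

By (11), the points of $R_t$ are $L/t$-separated. For $|J|=t$, the Gram matrices of $(e_\nu)_{\nu\in R_t}$ on $J$ and on $\hat J$ therefore have norm at most $1+N/L\le2$. Hence $\|\Pi_Jh\|_{\hat J}\le2\|h\|_J$, and
$$\sum_{J\in\mathcal T^\circ,\ |J|=t}|J|\,\|h-\Pi_Jh\|_{\hat J}^2\lesssim\|h\|_2^2 .$$
Taking $h=P_t^{\rm bad}$ and summing over $t$ gives the required bound for the bad part.

*The good part.* Let $|J|=t$, and suppose $t|\xi-\nu|\le1/L$ with $\nu\in R_t$. On $\hat J$,
$$|e_\xi-\langle e_\xi,e_\nu\rangle_Je_\nu|=|e_{\xi-\nu}-\langle e_{\xi-\nu}\rangle_J|\lesssim t|\xi-\nu| .$$
Every other $\nu'\in R_t$ satisfies $t|\xi-\nu'|\ge L/2$ and $|\langle e_\xi,e_{\nu'}\rangle_J|\le1/(t|\xi-\nu'|)$. Thus
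$$\|e_\xi-\Pi_Je_\xi\|_{\hat J}\lesssim\sum_{\nu\in\Lambda}w(t|\xi-\nu|),\qquad w(y)=y\,1_{y\le1/L}+y^{-1}1_{y\ge L/2}.$$
Summing two geometric series gives $\sum_tw(t\rho)\lesssim1/L$ for every $\rho\ge0$. Consequently
$$\sum_t\max_{|J|=t}\|P_t^{\rm good}-\Pi_JP_t^{\rm good}\|_{\hat J}\lesssim\frac NL\|P\|_W\le\|P\|_2 .$$
So the good part contributes $O(\|P\|_2^2)$ to the sum in (b). ∎

**Proposition 7.** *Let $(\varphi_J)$ be $A$-regular, and let $P$ have at most $N$ frequencies, all integers. Then*
$$\Big\|\max_{J\in\mathcal T^\circ}|T_J(\varphi_J,P)|\Big\|_2\lesssim A\log^2N\,\|P\|_2 .$$

*Proof.* Apply Lemma 6 to the frequencies of $P$. For $T_J(\varphi_J,P-\Pi_JP)$, bound the maximum by the $\ell^2$ sum over $J$. By (2) and Lemma 6(b), this contributes $O(A\log N\,\|P\|_2)$.

For $\nu\in R$, let $G_\nu$ be obtained by averaging $Pe_{-\nu}$ over the grid intervals of length $\ell_\nu$. Then $\sum_\nu\|G_\nu\|_2^2=\int P\,\overline{\sum_\nu G_\nu e_\nu}$. Cauchy–Schwarz and Lemma 6(a) therefore give
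$$\sum_\nu\|G_\nu\|_2^2\lesssim\log N\,\|P\|_2^2 .$$
By (1), on $J$ we have
$$T_J(\varphi_J,\Pi_JP)=\sum_{\nu\in R}X_J^\nu\,e_{(1-\lambda)\nu},\qquad X_J^\nu=1_{|J|\ge\ell_\nu}\langle\varphi_J,e_{-\lambda\nu}\rangle_J\,\langle G_\nu\rangle_J .$$
By Lemma 3, the $\mathbb C^R$-valued process $X$ satisfies $\mathcal V(X)\le B$, where $B=CA(\log N)^{1/2}\|P\|_2$.

Apply Lemma 4 to $X$. The error in Lemma 4(b) is here a constant vector on $J$, with $\ell^1$ norm at most $N^{1/2}N^{-4}B\le B$. So, off $E$,
$$\max_J|T_J(\varphi_J,\Pi_JP)|^2\lesssim B^2+\log N\sum_i\Big|\sum_\nu D_i^\nu\,e_{(1-\lambda)\nu}\Big|^2 .$$
Since $X_J^\nu=0$ when $|J|<\ell_\nu$, each $D_i^\nu$ is constant on the grid intervals of length $\ell_\nu$. By Lemmas 6(a) and 4(a), the right side has integral $O(B^2\log^3N)=O(A^2\log^4N\,\|P\|_2^2)$.

On $E$ we use $|T_J(\varphi_J,\Pi_JP)|\le NA\|P\|_\infty\le N^{3/2}A\|P\|_2$ and $|E|\le N^{-4}$. ∎

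## 7. Proof of Theorem 2

We apply Lemma 5 first to $g$ and then to $f$.

**Proposition 8.** *Let $(\varphi_J)$ be an $A$-regular family of trigonometric polynomials, and put*
$$T^*h=\max\{|T_J(\varphi_J,h)|:J\in\mathcal T^\circ,\ \|\varphi_J\|_W\le N\},$$
*an empty maximum being zero. If $|g|\le1$, then*
$$\|T^*g\|_2\lesssim A\log^3N\,\|g\|_2+N^{-1}.$$

*Proof.* For $I\in\mathcal T$, define $T_I^*$ like $T^*$ but using only $J\subsetneq I$. We claim that every trigonometric polynomial $P$ with $\|P\|_W\le2N^8$ satisfies
$$\|T_I^*P\|_I\lesssim A\log^2N\,\|P\|_I+N^{-8}.\tag{12}$$

Chains in the subtree below $I$ extend to $\mathcal T$ by adding the leaves outside $I$, so regularity passes to this subtree. Regularity and $\|\cdot\|_W$ are also invariant under translation and dilation. We may therefore assume $I=[0,1)$.

As in the proof of (4), the Fourier coefficients of $P$ on $[0,1)$ have $\ell^{4/3}$ norm $O(N^8)$. The $k$-th largest is thus $O(N^8k^{-3/4})$. Apply Proposition 7, with $N^{68}$ in place of $N$, to the sum of the $N^{68}$ largest terms of the Fourier series. The remainder $h$ has $\|h\|_2\lesssim N^8(N^{68})^{-1/4}=N^{-9}$. By (3) and Doob's inequality, $\|T^*h\|_2\lesssim N^{-8}$. This proves (12).

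Assume $\|g\|_2>0$. Apply Lemma 5 to $g$ with $\delta=N^{-4}$, obtaining polynomials $g_J$ and a set $E_1$. Then apply Lemma 4 to the process $(g_J)$ with $B=\|g\|_2\le1$, obtaining $\tau_i$, $D_i$ and a set $E_2$.

Let $J$ occur in the definition of $T^*$, and let $x\in J\setminus(E_1\cup E_2)$. On $\hat J$ write
$$g=(g-g_{\hat J})+\Big(g_{\hat J}-\sum_{i\in S(\hat J)}D_i\Big)+\sum_{i\in S(\hat J)}D_i .$$
By (4) and Lemma 5(a), the first term contributes $O(N^{-1})$ to $T_J(\varphi_J,g)(x)$. By (3) and Lemma 4(b), the second contributes $O(N^{-3})$.

For $i\in S(\hat J)$, the interval $\hat J$ lies in some $I\in\tau_i$, and $I\not\subset E_1$ because $x\in I$. Hence, off $E_1\cup E_2$,
$$(T^*g)^2\lesssim N^{-2}+\log N\sum_{i\le N^{12}+1}\ \sum_{I\in\tau_i,\ I\not\subset E_1}(T_I^*D_i)^2 .$$
On each such $I$, the function $D_i$ equals $g_I$ or $g_I-g_{I'}$ for some $I'\supset I$. By Lemma 5(b), this polynomial has $W$-norm at most $2N^8$. So by (12) and Lemma 4(a), the integral of the right side is at most a constant times
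$$N^{-2}+\log N\Big(A^2\log^4N\sum_i\|D_i\|_2^2+N^{12}N^{-16}\Big)\lesssim N^{-2}+A^2\log^6N\,\|g\|_2^2 .$$
Finally, $T^*g\le N$ everywhere and $|E_1\cup E_2|\le3N^{-4}$, so this set contributes $O(N^{-2})$ to $\|T^*g\|_2^2$. ∎

**Proof of Theorem 2.** For $m\ge1$, apply Lemma 5 to $f$ with $\delta_m=a^24^{-m}$, obtaining polynomials $f_J^m$ and sets $E_m$. Put $f_J^0=0$.

For every $m\ge0$, the family $(f-f_J^m)$ is $4a2^{-m}$-regular. For $m\ge1$ this is Lemma 5(d). For $m=0$ it holds because $\langle f,e_\xi\rangle_J$ is a martingale bounded by $a$. Hence the families
$$\varphi_J^m=f_J^m-f_J^{m-1}\qquad(m\ge1)$$
are $12a2^{-m}$-regular. Let $T^{*,m}$ be the operator of Proposition 8 for this family, with $N_m=\lceil2\delta_m^{-2}\rceil$.

The set $E=\bigcup_mE_m$ has $|E|\le a^4$. If $J\not\subset E$, then $\|\varphi_J^m\|_W\le N_m$ for all $m$, by Lemma 5(b). Since $|T_J(f,g)|\le1$, for every $k$ we have
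$$\max_{J\in\mathcal T^\circ}|T_J(f,g)|\le1_E+\sum_{m=1}^kT^{*,m}g+\max_{J\in\mathcal T^\circ}|T_J(f-f_J^k,g)| .$$
The last term tends to $0$ in $L^2$ as $k\to\infty$, by (2), Lemma 5(a) and the finiteness of $\mathcal T$. Proposition 8 now gives
$$\Big\|\max_{J\in\mathcal T^\circ}|T_J(f,g)|\Big\|_2\lesssim a^2+\sum_{m\ge1}\big(a2^{-m}\log^3N_m\,\|g\|_2+N_m^{-1}\big)\lesssim a\log^3(2/a)\,\|g\|_2+a^2 .$$
This proves Theorem 2, and with it Theorem 1. ∎

## References

[BD] L. Becker and P. Durcik, *The shifted bilinear Hilbert transform*, arXiv:2603.20173.

[B1] J. Bourgain, *Pointwise ergodic theorems for arithmetic sets*, Publ. Math. IHÉS 69 (1989).

[B2] J. Bourgain, *Double recurrence and almost sure convergence*, J. Reine Angew. Math. 404 (1990).

[De] C. Demeter, *Pointwise convergence of the ergodic bilinear Hilbert transform*, Illinois J. Math. 51 (2007).

[DTT] C. Demeter, T. Tao and C. Thiele, *Maximal multilinear operators*, Trans. Amer. Math. Soc. 360 (2008); arXiv:math/0510581.

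[DOP] Y. Do, R. Oberlin and E. A. Palsson, *Variation-norm and fluctuation estimates for ergodic bilinear averages*, Indiana Univ. Math. J. 66 (2017); arXiv:1504.07134.

[Fe] C. Fefferman, *Pointwise convergence of Fourier series*, Ann. of Math. 98 (1973).

[FK] A. Frieze and R. Kannan, *Quick approximation to matrices and applications*, Combinatorica 19 (1999).

[Kr] B. Krause, *A unified approach to two pointwise ergodic theorems: double recurrence and return times*, arXiv:2501.06877.

[La] M. T. Lacey, *The bilinear maximal functions map into $L^p$ for $2/3<p\le1$*, Ann. of Math. 151 (2000), 35–57.

[LT1] M. Lacey and C. Thiele, *$L^p$ estimates on the bilinear Hilbert transform for $2<p<\infty$*, Ann. of Math. 146 (1997), 693–724.

[LT2] M. Lacey and C. Thiele, *On Calderón's conjecture*, Ann. of Math. 149 (1999), 475–496.

[Le] A. K. Lerner, *A simple proof of the $A_2$ conjecture*, Int. Math. Res. Not. (2013).

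[NOT] F. Nazarov, R. Oberlin and C. Thiele, *A Calderón–Zygmund decomposition for multiple frequencies and an application to an extension of a lemma of Bourgain*, Math. Res. Lett. 17 (2010).

[OA] OpenAI, *The maximal triangular Hilbert transform at the symmetric point*, preprint (2026), github.com/openai/math.

[ZF] Y. Zeng and D. Fan, *Variational estimates for the bilinear Hilbert transform*, arXiv:2611.20852.
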